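\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}
\newcommand{\lrd}{\overset{\leftrightarrow}{\partial}}

\begin{document}

\title{Lepton-number violating meson decays:\\ the box amplitude without a quark model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
After recalling the chiral realization of the weak currents, we calculate the amplitude of the decays $K^+\to\pi^-\ell^+\ell'^+$ ($\ell,\ell'=e,\mu$) mediated by light Majorana neutrinos to one loop in chiral perturbation theory, keeping all lepton masses and spin structures. The box contribution, so far modelled or omitted, depends on one constant, which lattice QCD has already determined from the transition $\pi^-\to\pi^+e^-e^-$. The box is about $20\%$ of the tree amplitude and almost purely absorptive. The branching ratios of the $ee$, $\mu\mu$ and $e\mu$ modes are $(4.9\pm1.3,\ 1.3\pm0.4,\ 6.0\pm1.5)\times10^{-32}\,|\langle m_{\ell\ell'}\rangle/{\rm eV}|^2$. We give the corresponding indirect bounds and the lowest-order heavy-quark limit of the box amplitude for $D^+\to K^-\ell^+\ell'^+$.
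\end{abstract}

\section{Introduction}

Majorana neutrino masses break the lepton number by two units and induce the decays
\begin{equation}
K^+\to\pi^-\ell^+\ell'^+,\qquad D^+\to K^-\ell^+\ell'^+\qquad(\ell,\ell'=e,\mu).
\label{dec}
\end{equation}
For light neutrinos $N$ with masses $m_N$ and mixing matrix $U$, the branching ratios have the form
\begin{equation}
B_{\ell\ell'}=C_{\ell\ell'}\left|\langle m_{\ell\ell'}\rangle\right|^2,\qquad
\langle m_{\ell\ell'}\rangle=\sum\nolimits_N U_{\ell N}U_{\ell'N}m_N .
\label{BR}
\end{equation}
Borisov \cite{Bor}, building on Refs.~\cite{ABZ,ABS}, tabulated the coefficients $C_{\ell\ell'}$ and obtained indirect bounds of order $10^{-34}$--$10^{-33}$ on these branching ratios.

The amplitude consists of a {\it tree} part, which is fixed by the meson decay constants, and a {\it box} part, which depends on hadron dynamics. The box has been estimated with Bethe--Salpeter amplitudes \cite{Bor,ABZ,ABS,AEP}, in a relativistic constituent quark model \cite{IK}, and from on-shell intermediate states \cite{CDKK}; see also Ref.~\cite{LS}. These estimates come with no systematic expansion, and they disagree on whether the box matters (compare Refs.~\cite{AEP} and \cite{IK}).

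The best model-independent treatment of the kaon decays uses chiral perturbation theory (ChPT) at leading order \cite{LMW,Zhou}, where the box is absent. The local matrix elements needed for {\it heavy} neutrinos are studied in Refs.~\cite{LMW0,DGHN}. One-loop results for light neutrinos exist for the $\pi\pi ee$ vertex, with massless electrons and for the scalar part of the lepton tensor \cite{CDMW,CLF}. This vertex has also been calculated on the lattice \cite{FJTX,TFJ,DM}.

Here we extend the method of Cirigliano, Dekens, Mereghetti and Walker-Loud \cite{CDMW} to the physical kaon decays. Our main result is the {\it complete one-loop amplitude}, Eqs.~(\ref{Xb})--(\ref{Y}), which to our knowledge has not been obtained before. Combined with the lattice data, it gives the coefficients $C_{\ell\ell'}$ for the kaon with no free parameter.

\section{Weak currents in the chiral theory}

The charged-current interaction is
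\begin{equation}
{\cal L}_{\rm CC}=-2\sqrt2\,G_F\sum\nolimits_\ell\bar\ell_L\gamma_\mu\nu_{\ell L}\left(V_{ud}J_d^\mu+V_{us}J_s^\mu\right)+{\rm H.c.},
\label{CC}
\end{equation}
where $J_q^\mu=\bar u_L\gamma^\mu q_L$ and $\nu_{\ell L}=\sum_NU_{\ell N}N_L$. The Majorana phases are included in $U$. We neglect isospin breaking and electromagnetic corrections.

At lowest order the mesons are described by the Lagrangian \cite{GL}
\[
{\cal L}_2=\frac{F^2}{4}\,{\rm Tr}\left[D_\mu\Omega D^\mu\Omega^\dagger+\chi(\Omega+\Omega^\dagger)\right],\qquad
\Omega=e^{i\sqrt2\,\Phi/F},\qquad D_\mu\Omega=(\partial_\mu-il_\mu)\Omega .
\]
Here $l_\mu$ is the source of the left-handed current, $\chi={\rm diag}(m_\pi^2,m_\pi^2,2m_K^2-m_\pi^2)$, and
\[
\Phi=\begin{pmatrix}\pi^0/\sqrt2+\eta/\sqrt6&\pi^+&K^+\\ \pi^-&-\pi^0/\sqrt2+\eta/\sqrt6&K^0\\ K^-&\bar K^0&-2\eta/\sqrt6\end{pmatrix}.
\]
The term quadratic in $l_\mu$ contains no meson fields, so there is {\it no seagull vertex}. The linear term gives the current
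\[
J=\frac{iF^2}{2}\,\partial\Omega\,\Omega^\dagger=-\frac{F}{\sqrt2}\,\partial\Phi-\frac i2[\Phi,\partial\Phi]+\frac{[\Phi,[\Phi,\partial\Phi]]}{3\sqrt2F}+\ldots,
\]
with $J_s=J_{31}$ and $J_d=J_{21}$. With $a\lrd b=a\,\partial b-b\,\partial a$, the terms that we need are
\begin{align}
J_s={}&-\frac F{\sqrt2}\,\partial K^--\frac i2\left[K^-\lrd\,\frac{\pi^0+\sqrt3\,\eta}{\sqrt2}+\bar K^0\lrd\pi^-\right]\nonumber\\
&+\frac{K^-\pi^+\partial\pi^--2K^-\pi^-\partial\pi^++\pi^+\pi^-\partial K^-}{3\sqrt2F},\nonumber\\
J_d={}&-\frac F{\sqrt2}\,\partial\pi^--\frac i2\left[\sqrt2\,\pi^-\lrd\pi^0+K^0\lrd K^-\right]\nonumber\\
&+\frac{\pi^-K^+\partial K^--2\pi^-K^-\partial K^++K^+K^-\partial\pi^-}{3\sqrt2F}.
\label{J}
\end{align}

The quartic part of ${\cal L}_2$ is ${\rm Tr}([\Phi,\partial\Phi]^2+\chi\Phi^4)/12F^2$. For $K^-(k)\pi^-(p)\to K^-(q_1)\pi^-(q_2)$ with the initial mesons on shell, it gives the vertex $i{\cal V}$, where
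\begin{equation}
{\cal V}=-\frac1{2F^2}\left[s-s_0-\frac{D_K+D_\pi}{3}\right],\qquad D_K=q_1^2-m_K^2,\qquad D_\pi=q_2^2-m_\pi^2 .
\label{V}
\end{equation}
Here $s=(k+p)^2$ and $s_0=m_K^2+m_\pi^2$, so that $s-s_0=2k\cdot p$.

The exchange of hard neutrinos generates local $\Delta L=2$ operators. We count the charged-lepton masses and $m_N$ as small momenta. A one-loop diagram with a neutrino in the loop then needs counterterms with two powers of momentum, apart from the overall factor $m_N$. These are restricted as follows.

$\bullet$ Both weak vertices contain the same flavor matrix $\tau$, whose only nonzero entries are $\tau_{12}=V_{ud}$ and $\tau_{13}=V_{us}$. It has rank one and $\tau^2=0$. Hence $\tau\otimes\tau$ belongs to the representation $({\bf 27}_L,{\bf 1}_R)$.

$\bullet$ The building blocks $L_\mu=iD_\mu\Omega\,\Omega^\dagger$, $D_\mu L_\nu$, $\chi\Omega^\dagger$ and $\Omega\chi$ contain only octets and singlets of $SU(3)_L$. At least two of them are needed to form a ${\bf 27}$, and at second order in momenta both must be $L_\mu$.

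$\bullet$ Since $\tau$ has rank one, ${\rm Tr}(\tau L_\mu\tau L_\nu)={\rm Tr}(\tau L_\mu)\,{\rm Tr}(\tau L_\nu)$. This tensor is symmetric and cannot couple to a lepton tensor current.

So there is a {\it single} counterterm,
\begin{equation}
{\cal L}_{\rm ct}\propto g\,{\rm Tr}(\tau L_\mu)\,{\rm Tr}(\tau L^\mu)\,\bar\ell_L\ell'^{\,c}_L .
\label{ct}
\end{equation}
It is the three-flavor form of the operator introduced in Ref.~\cite{CDMW}. The same constant $g$ enters its $\pi\pi$ and $K\pi$ components.

\section{Meson decays via exchange by light Majorana neutrinos}

\subsection{The kaon decay amplitude at one loop}

It is convenient to consider the conjugate decay $K^-(k)\to\pi^+(-p)\,\ell^-(p_1)\,\ell'^-(p_2)$ and to treat the pion as an incoming $\pi^-$ of momentum $p$. The $K^+$ amplitude is obtained by conjugating the couplings. The lepton masses are $m_1$ and $m_2$, and
\[
Q=k+p=p_1+p_2,\qquad s=Q^2,\qquad t=(k-p_1)^2,\qquad u=(k-p_2)^2,\qquad \hat a=\gamma^\mu a_\mu .
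\]
At second order in the interaction (\ref{CC}) the amplitude is, up to a phase,
\begin{equation}
A=8G_F^2V_{ud}V_{us}F_KF_\pi\sum\nolimits_NU_{\ell N}U_{\ell'N}m_N\;\bar u(p_1)\,X\,P_R\,u^c(p_2).
\label{A}
\end{equation}
Here $F_M=f_M/\sqrt2$, and the matrix $X$ is given by
\begin{gather}
F_KF_\pi X=\int\frac{d^4q}{(2\pi)^4}\,
\frac{\gamma_\mu\gamma_\nu T^{\mu\nu}(p_1+q,p_2-q)+\gamma_\nu\gamma_\mu T^{\mu\nu}(p_2-q,p_1+q)}{q^2-m_N^2+i0},
\label{X}\\
T^{\mu\nu}(q_1,q_2)=\int d^4x\,e^{iq_1\cdot x}\langle0|TJ_s^\mu(x)J_d^\nu(0)|K^-(k)\pi^-(p)\rangle,\qquad q_1+q_2=Q .
\nonumber
\end{gather}

The {\it disconnected} part of the hadron tensor equals $-\frac12F_KF_\pi k^\mu p^\nu(2\pi)^4\delta^{(4)}(q_1-k)$ to all orders in the strong interaction. It gives the tree amplitude
\begin{equation}
X_t=-\frac12\left[\frac{\hat k\hat p}{t-m_N^2}+\frac{\hat p\hat k}{u-m_N^2}\right].
\label{Xt}
\end{equation}
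The {\it connected} part defines the box amplitude $X_b=X-X_t$. In a connected diagram the neutrino line closes a loop. At one-loop order we therefore need the connected tensor only at tree level.

The vertices (\ref{J}) and (\ref{V}) give five diagrams. In units of $i/4$, their contributions to $T^{\mu\nu}$ are as follows:

$\bullet$ two bilinear currents joined by a $\pi^0$ or a $K^0$ give the first two terms of Eq.~(\ref{T}) below (the $\eta$ is absent from the bilinear part of $J_d$);

$\bullet$ a trilinear current joined to a linear one gives $\frac23(Q+2q_2)^\mu q_2^\nu/D_\pi$ or $\frac23q_1^\mu(Q+2q_1)^\nu/D_K$;

$\bullet$ two linear currents attached to the strong vertex give $2F^2{\cal V}\,q_1^\mu q_2^\nu/(D_KD_\pi)$.

Using $\frac23(Q+2q_2)+\frac13q_1=Q+q_2$ and the same relation with $q_1\leftrightarrow q_2$, we find
\begin{align}
T^{\mu\nu}_{\rm conn}=\frac i4\bigg\{&\frac{(2k-q_1)^\mu(2p-q_2)^\nu}{(k-q_1)^2-m_\pi^2}
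+\frac{(2p-q_1)^\mu(2k-q_2)^\nu}{(p-q_1)^2-m_K^2}\nonumber\\
&+\frac{(Q+q_2)^\mu q_2^\nu}{D_\pi}+\frac{q_1^\mu(Q+q_1)^\nu}{D_K}-(s-s_0)\frac{q_1^\mu q_2^\nu}{D_KD_\pi}\bigg\}.
\label{T}
\end{align}
The two currents commute, so this tensor must be transverse for massless mesons. Indeed, in that limit the contraction of the five terms with $q_{1\mu}$ gives
\[
-(2p-q_2)-(2k-q_2)+(s/q_2^2-1)q_2+(Q+q_1)-sq_2/q_2^2=0 .
\]

After inserting Eq.~(\ref{T}) in Eq.~(\ref{X}), the crossed term equals the direct one with $m_K\leftrightarrow m_\pi$ in the denominators. We use dimensional regularization with the measure $d^dq/(i\pi^2)$ and $\overline{\rm MS}$ subtraction at the scale $\mu$. The meson--neutrino loops are
\begin{equation}
\begin{pmatrix}B(x,m)\\ b(x,m)\end{pmatrix}=-\int_0^1d\xi\begin{pmatrix}1\\ \xi\end{pmatrix}
\ln\frac{(1-\xi)m^2+\xi m_N^2-\xi(1-\xi)x-i0}{\mu^2}.
\label{Bb}
\end{equation}
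The $K\pi$ loop and the triangle integrals are
\begin{gather*}
B_{K\pi}(s)=-\int_0^1d\xi\,\ln\frac{\xi m_K^2+(1-\xi)m_\pi^2-\xi(1-\xi)s}{\mu^2},\\
c_j^{ab}=-\int\frac{\xi_j\,d\xi_1d\xi_2}{\xi_0m_N^2+\xi_1m_a^2+\xi_2m_b^2-\xi_0\xi_1m_1^2-\xi_0\xi_2m_2^2-\xi_1\xi_2s},
\end{gather*}
where $j=0,1,2$, $\xi_0=1-\xi_1-\xi_2$, and the integral runs over $\xi_j\ge0$. Let $A_N$ be the tadpole integral of the neutrino propagator. The three types of terms in Eq.~(\ref{T}) are integrated as follows.

In the first term the exchanged meson has momentum $n=r-q$, where $r=k-p_1=p_2-p$. The numerator is $(\hat k+\hat n)(\hat p-\hat n)$. Under the integral $1\to B$, $n\to b\,r$ and $n^2\to m^2B+A_N$. The result is
\[
B\,\hat k\hat p+b\,(\hat r\hat p-\hat k\hat r)-m^2B-A_N,\qquad
\hat r\hat p-\hat k\hat r=2\hat k\hat p-\hat p_1\hat p-\hat k\hat p_2,
\]
with $B$ and $b$ taken at $x=t$. The second term follows by $k\leftrightarrow p$.

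The third term has the numerator $\hat Q\hat q_2+q_2^2$ and gives $b\,\hat Q\hat p_2+m^2B+A_N$ at $x=m_2^2$. The fourth gives $b\,\hat p_1\hat Q+m^2B+A_N$ at $x=m_1^2$. Thus the tadpoles {\it cancel} in the sum.

In the fifth term we write
\[
\hat q_1\hat q_2=\hat p_1\hat p_2+\hat q\hat p_2-\hat p_1\hat q-m_N^2-(q^2-m_N^2).
\]
The last bracket cancels the neutrino propagator and gives $-B_{K\pi}(s)$. The rest is finite and is obtained by the Feynman shift $q\to\xi_2p_2-\xi_1p_1$.

The loop factor is $(i/4)(i/16\pi^2)=-1/64\pi^2$. Adding the counterterm (\ref{ct}), we obtain the box amplitude
\begin{gather}
X_b=-\frac{1}{64\pi^2F_KF_\pi}\left[\Lambda+\frac{10}{3}\,g(\mu)\,k\cdot p\right],
\label{Xb}\\
\Lambda=\sum_{m=m_K,m_\pi}\left[R_m(k,p)+R_m(p,k)+P_m\right]+(s-s_0)\left[2B_{K\pi}(s)-Y_{K\pi}-Y_{\pi K}\right].
\label{Lam}
\end{gather}
Here
\begin{align}
R_m(k,p)&=\left[(B+2b)\,\hat k\hat p-b\,(\hat p_1\hat p+\hat k\hat p_2)-m^2B\right]_{x=(k-p_1)^2},\label{R}\\
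P_m&=b(m_1^2,m)\,\hat p_1\hat Q+b(m_2^2,m)\,\hat Q\hat p_2+m^2\left[B(m_1^2,m)+B(m_2^2,m)\right],\label{P}\\
Y_{ab}&=c_0^{ab}\,\hat p_1\hat p_2+c_1^{ab}m_1^2+c_2^{ab}m_2^2-m_N^2\left(c_0^{ab}+c_1^{ab}+c_2^{ab}\right).\label{Y}
\end{align}
The factor $10/3$ fixes the normalization of $g$. These formulas hold for any lepton masses and for any $m_N$ that is small on the scale $4\pi F_\pi$, so they cover light sterile neutrinos too. (If a neutrino can go on shell, its width must be included in Eq.~(\ref{Xt}).)

The divergence of $\Lambda$ is found by setting $B,B_{K\pi}\to1$, $b\to1/2$ and $Y\to0$. For each $m$, the two $R$ terms give $4k\cdot p-\frac12(\hat p_1\hat Q+\hat Q\hat p_2)-2m^2$, while $P_m$ gives $\frac12(\hat p_1\hat Q+\hat Q\hat p_2)+2m^2$. The last term of Eq.~(\ref{Lam}) adds $4k\cdot p$. Hence
\begin{equation}
\frac{d\Lambda}{d\ln\mu^2}=12\,k\cdot p,\qquad \frac{dg}{d\ln\mu^2}=-\frac{18}{5}.
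\label{RG}
\end{equation}
All other structures cancel, as the uniqueness of the counterterm requires.

For the ordinary neutrinos we can put $m_N=0$ in $X$. With $L_m=\ln(\mu^2/m^2)$, Eq.~(\ref{Bb}) then gives
\[
B=L_m+2+\left(\frac{m^2}{x}-1\right)\ln\left(1-\frac{x}{m^2}-i0\right),\qquad 2xb=(x+m^2)B-m^2(L_m+1).
\]
In the $ee$ mode we can also drop the electron mass. By the Dirac equation, the terms with $\hat p_1$ on the left or $\hat p_2$ on the right then vanish, and
\[
\hat k\hat p=(\hat r+\hat p_1)(\hat p_2-\hat r)\to-t,\qquad \hat p\hat k\to-u .
\]
So $X_t=1$ and {\it the triangle integrals drop out}. Using $t+u=s_0-s$, we arrive at
\begin{gather}
X_b=\frac{1}{32\pi^2F_KF_\pi}\Big\{(s_0-s)\Big[L_K+L_\pi+4+B_{K\pi}(s)+\frac56\,g\Big]+\sum_{m=m_K,m_\pi}\left[h(t,m)+h(u,m)\right]\Big\},
\label{ee}\\
h(x,m)=m^2+\frac{m^4-x^2}{x}\ln\left(1-\frac{x}{m^2}-i0\right).
\nonumber
\end{gather}
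Since $m_\pi^2\le t,u\le m_K^2$, this amplitude has an absorptive part that is {\it independent} of $g$:
\begin{equation}
{\rm Im}\,X_b=\frac{t+u-m_\pi^4\,(1/t+1/u)}{32\pi F_KF_\pi}.
\label{Im}
\end{equation}
It describes the decay $K\to\pi^0e\nu$ followed by the rescattering $\pi^0\nu\to\pi e$. This is the type of mechanism considered in Ref.~\cite{CDKK}.

\subsection{Matching to the pion amplitudes}

The same calculation applies to two pions, with $J_s$ replaced by $J_d$. By Eq.~(\ref{J}) and charge conservation, only pions propagate in the connected diagrams, as was also noted in Ref.~\cite{CLF}. Bose symmetry doubles each diagram, which compensates the factor $1/2!$ for identical currents. The result is Eqs.~(\ref{Xt}) and (\ref{Xb})--(\ref{Y}) with $K\to\pi$. We put $m_N=0$ and $\epsilon=m_\pi^2/(4\pi F_\pi)^2$, and compare with the two formulas of Ref.~\cite{CDMW} that are used in the lattice work \cite{FJTX,TFJ}.

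For $\pi^-\to\pi^+ee$ with $p_1=p_2=0$ and $p=-k$, we have $R_m=-m_\pi^2(3L_\pi+7)$, $P_m=2m_\pi^2(L_\pi+1)$, $B_{K\pi}=L_\pi$ and $Y=0$. Therefore
\begin{equation}
X=1+\epsilon\left(3L_\pi+6+\frac56\,g\right).
\label{pi1}
\end{equation}

For $\pi^-\pi^-\to ee$ at threshold, $s=4m_\pi^2$ and $t=u=-m_\pi^2$, and we take the scalar part $\frac14{\rm Tr}\,X$. The scalar parts of the separate terms are $R_m=0$, $P_m=m_\pi^2(4L_\pi+5)$ and $Y=2m_\pi^2c_0$, where
\[
-m_\pi^2c_0=\int_0^1d\xi\int_0^1\frac{(1-\rho)\,d\rho}{1-4\rho\,\xi(1-\xi)}=\frac{\pi^2}{8}-\frac12 .
\]
With $B_{K\pi}=L_\pi+2$, this gives
\begin{equation}
\frac14{\rm Tr}\,X=1-\epsilon\left(3L_\pi+\frac72+\frac{\pi^2}{4}+\frac56\,g\right).
\label{pi2}
\end{equation}

Equations (\ref{pi1}) and (\ref{pi2}) coincide with Eqs.~(5) and (2) of Ref.~\cite{TFJ}, {\it including the finite terms}. This checks the calculation and identifies $g$ with the constant $g_\nu^{\pi\pi}$ of that work, in the same scheme, up to higher chiral orders. The scalar part alone would not suffice for the kaon decay: it is the tensor part that removes the triangle integral from Eq.~(\ref{ee}).

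At the physical pion mass, the lattice result for the amplitude (\ref{pi1}) is $X=1.1045(34)(74)$ \cite{TFJ}. It corresponds to
\begin{equation}
g(775~{\rm MeV})=-10.89\pm0.28\pm0.74 .
\label{g}
\end{equation}
An independent calculation gives $g(770~{\rm MeV})=-10.78(12)(51)$ \cite{DM}.

\subsection{Branching ratios and indirect bounds}

We define the product
\[
(X,X')=\frac1{2m_K^6}\int ds\,dt\;{\rm Tr}\left[\hat p_1X'\hat p_2\,\gamma^0X^\dagger\gamma^0\right],
\]
where the integral runs over the Dalitz plot. The $\gamma^5$ term of the spin sum vanishes because there are only three independent momenta. The width is then
\begin{equation}
\Gamma_{\ell\ell'}=\left(1-\frac12\delta_{\ell\ell'}\right)\frac{G_F^4|V_{ud}V_{us}|^2F_K^2F_\pi^2m_K^3}{4\pi^3}\,
|\langle m_{\ell\ell'}\rangle|^2\;I\,|1+\delta|^2,
\label{Gam}
\end{equation}
with $I=(X_t,X_t)$ and $\delta=(X_t,X_b)/I$. We have omitted the square of the part of $X_b$ orthogonal to $X_t$, which is of two-loop order. We keep $|\delta|^2$, which changes the width by only $3$--$4\%$.

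The input parameters are $(f_\pi,f_K)=(130.2,155.7)$~MeV, $|V_{ud}V_{us}|=0.2184$, $\Gamma_K=5.317\times10^{-17}$~GeV and $(m_K,m_\pi,m_\mu)=(493.68,139.57,105.66)$~MeV \cite{FLAG,PDG}. The integrals below were evaluated by hand, with low-order Gauss rules where no closed form is given.

For the $ee$ mode, with $z=m_\pi^2/m_K^2$,
\begin{equation}
I=\frac16\left[1+9z-9z^2-z^3+6z(1+z)\ln z\right]=0.0588 .
\label{I}
\end{equation}
Here $\delta$ is the average of Eq.~(\ref{ee}) with the weight $s\,ds\,dt$. For a function of $t$ alone, this weight is proportional to $(m_K^2-t)^2(t-m_\pi^2)^2dt/t^2$. We take $\mu=m_K$ and use $m_K$ as the unit of mass. Then $L_\pi=2.527$ and $B_{K\pi}(0)=0.781$, and Eqs.~(\ref{RG}) and (\ref{g}) give $5g/6=-6.369$. The averages are
\begin{gather*}
\langle s_0-s\rangle=0.791,\qquad \langle(s_0-s)[B_{K\pi}(s)-B_{K\pi}(0)]\rangle=0.088,\\
\langle h(t,m_\pi)\rangle=-0.481+1.180\,i,\qquad \langle h(t,m_K)\rangle=-0.034 .
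\end{gather*}
The prefactor in Eq.~(\ref{ee}) equals $0.0761$, so that
\[
\delta_{ee}=0.0761\left[0.791\times0.939+0.088+2(-0.515+1.180\,i)\right]=-0.015+0.180\,i .
\]

For the modes with muons, we expand $X$ in the matrices $e_1=1$, $e_2=\hat r\hat p_2-\hat p_1\hat r$ and $e_3=\hat p_1\hat p_2$, using
\begin{align*}
\hat k\hat p&=-t+e_2+e_3,& \hat p\hat k&=m_1^2+m_2^2-u-e_2-e_3,\\
\hat p_1\hat p+\hat k\hat p_2&=e_2+2e_3,& \hat p_1\hat k+\hat p\hat p_2&=m_1^2+m_2^2-e_2,\\
\hat p_1\hat Q&=m_1^2+e_3,& \hat Q\hat p_2&=m_2^2+e_3 .
\end{align*}
Let $x_i=p_i\cdot r$ and $y=p_1\cdot p_2$. The traces $G_{ij}=\frac12{\rm Tr}[\hat p_1e_i\hat p_2\gamma^0e_j^\dagger\gamma^0]$ are symmetric in $i,j$ and equal
\begin{gather*}
G_{11}=2y,\qquad G_{12}=2(m_2^2x_1-m_1^2x_2),\qquad G_{13}=2m_1^2m_2^2,\qquad G_{33}=yG_{13},\\
G_{23}=(x_2-x_1)G_{13},\qquad G_{22}=2(m_1^2+m_2^2)(2x_1x_2-ty)-2tG_{13}.
\end{gather*}
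We use three Gauss--Legendre points in $t$ at fixed $s$. In $s$ we use three Chebyshev points of the second kind for the $\mu\mu$ mode, and four Legendre points in the variable $[(m_K-m_\pi)^2-s]^{1/2}$ for the $e\mu$ mode. In the same units, this gives
\[
\left(X_t,\ \Lambda+\tfrac{10}{3}\,g\,k\cdot p\right)=0.0057-0.0822\,i\quad(\mu\mu),\qquad 0.0122-0.1684\,i\quad(e\mu).
\]
The results for all three modes are collected in Table~\ref{Tab1}.

\begin{table}[h!]
\begin{center}
\begin{tabular}{|c|c|c|c|c|c|}
\hline
Decay & $I$ & $C_{\ell\ell'}$, tree & Box/tree, $\delta$ & $C_{\ell\ell'}$, one loop & $C_{\ell\ell'}$, Ref.~\cite{Bor}\\
\hline\hline
$K^+\to\pi^-e^+e^+$ & 0.0588 & 4.87 & $-0.015+0.18\,i$ & $4.9\pm1.3$ & 4.4\\ \hline
$K^+\to\pi^-\mu^+\mu^+$ & 0.0157 & 1.30 & $-0.014+0.20\,i$ & $1.3\pm0.4$ & 1.2\\ \hline
$K^+\to\pi^-e^+\mu^+$ & 0.0358 & 5.93 & $-0.013+0.18\,i$ & $6.0\pm1.5$ & 8.8\\ \hline
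\end{tabular}
\caption{The box-to-tree ratio and the coefficients in Eq.~(\ref{BR}), the latter in units of $10^{-20}~{\rm MeV}^{-2}=10^{-32}~{\rm eV}^{-2}$. The estimated error of ${\rm Re}\,\delta$ is $0.13$ and is common to the three modes.}
\label{Tab1}
\end{center}
\end{table}

In all modes $\partial\delta/\partial g\simeq0.05$, so the lattice error in Eq.~(\ref{g}) contributes $8\%$ to the rates. The error due to higher chiral orders is larger, and it can only be {\it estimated}. The one-loop analysis of $\pi\pi\to ee$ gives $g=-11.96$ at $m_\pi=140$~MeV and $g=-8.50$ at $m_\pi=420$~MeV \cite{FJTX,TFJ}. Scaling this drift linearly in the sum of the squared meson masses gives $\Delta g\simeq2.5$ for the $K\pi$ system. The power-counting estimate $|g|\,m_K^2/(4\pi F_\pi)^2\simeq2$ is similar. We combine $\Delta g=2.5$ in quadrature with the lattice error, which gives the errors in Table~\ref{Tab1}. The very small central value of ${\rm Re}\,\delta$ comes from a cancellation and is significant only within this error.

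The results compare with earlier work as follows.

$\bullet$ The Gaussian-model coefficients of Ref.~\cite{Bor} for the $ee$ and $\mu\mu$ modes lie within our errors. Its $e\mu$ coefficient is twice the $ee$ one, as it would be for a massless muon. We find the ratio $1.22$ instead, and the error from $g$ almost cancels in it.

$\bullet$ In Ref.~\cite{IK} the box lowers the $\mu\mu$ rate by $15\%$, which is also within our errors. That model, however, has no $\pi^0\nu$ intermediate state, which supplies most of our central value of $\delta$.

$\bullet$ The leading-order coefficients in the arXiv version of Ref.~\cite{LMW} are $(1.7,\,0.45,\,2.1)\times10^{-33}~{\rm eV}^{-2}$, about 28 times smaller than our tree values. A factor $1.8$ is due to the use of $F=87$~MeV there. A factor $16$ can be traced to Eq.~(23) of that paper, where the meson--lepton vertex is $G_FFV$. Equations (\ref{CC}) and (\ref{J}) give $2G_FFV$, as required by the $\pi\to\mu\nu$ width. With these two factors taken into account, the three tree values agree to about $2\%$.

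For three neutrinos, the Cauchy--Schwarz inequality gives $|\langle m_{\ell\ell'}\rangle|\le\max m_N$. The cosmological limit $\sum m_N<0.12$~eV \cite{Planck} and the measured mass splittings \cite{PDG} imply $\max m_N<0.06$~eV for either ordering. Raising ${\rm Re}\,\delta$ by its error, we obtain the indirect bounds in Table~\ref{Tab2}. They are seven to ten times stronger than those of Ref.~\cite{Bor}. This numerical gain is due to the newer neutrino data; the role of the one-loop calculation is to free the bounds from the hadronic model.

\begin{table}[h!]
\begin{center}
\begin{tabular}{|c|c|c|c|}
\hline
Decay & Direct limit \cite{NA62} & Indirect, Ref.~\cite{Bor} & Indirect, this work\\
\hline\hline
$K^+\to\pi^-e^+e^+$ & $5.3\times10^{-11}$ & $2.3\times10^{-33}$ & $2.2\times10^{-34}$\\ \hline
$K^+\to\pi^-\mu^+\mu^+$ & $4.2\times10^{-11}$ & $6.2\times10^{-34}$ & $6.1\times10^{-35}$\\ \hline
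$K^+\to\pi^-e^+\mu^+$ & $4.2\times10^{-11}$ & $2.0\times10^{-33}$ & $2.7\times10^{-34}$\\ \hline
\end{tabular}
\caption{Upper bounds on the branching ratios. The indirect bounds refer to the exchange of three light Majorana neutrinos.}
\label{Tab2}
\end{center}
\end{table}

\subsection{Decays of heavy mesons}

The chiral expansion does not apply to the $D$ decay in Eq.~(\ref{dec}), but the box simplifies when the heavy-quark mass $m_Q$ is large. We use the standard collinear expansion \cite{LB,BBNS} at lowest order in $\alpha_s$ and $\Lambda_{\rm QCD}/m_Q$, with $s,t,u\sim m_Q^2$. (For a related treatment of $B_c$ decays, see Ref.~\cite{BLSY}.) We do not prove factorization beyond this order.

Consider $D^-(k)\to K^+(-p)\,\ell^-(p_1)\,\ell'^-(p_2)$. In two-component notation, a Fierz transformation turns a weak vertex into $2(u^\dagger\ell^\dagger)(d\,\nu)$, and similarly for the other flavors. After contraction of the neutrino fields, the two diagrams contain the operators
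\[
\mbox{tree:}\quad(c_a^\dagger\ell^\dagger)(u_b^\dagger\ell'^\dagger)(d_as_b),\qquad
\mbox{box:}\quad(c_a^\dagger\ell^\dagger)(u_b^\dagger\ell'^\dagger)(s_ad_b),
\]
where $a,b$ are color indices. Since $(s\,d)=(d\,s)$, the spin structures are {\it identical}. The projection on color-singlet mesons gives the box a relative factor $1/N_c$.

In the box, the soft spectator $d$ turns into the lepton $\ell'$ and a $u$ quark carrying a fraction $\xi$ of the kaon momentum. The neutrino virtuality is $(p_2-\xi p)^2=\xi t$ up to $O(m_Q\Lambda_{\rm QCD})$. The spectator momentum therefore drops out, and the $D$ meson enters only through $f_D$. The amplitude has the form (\ref{A}) with $F_KF_\pi\to F_DF_K$ and
\begin{gather}
V_{ud}V_{us}X\to-\frac12\left[\hat k\hat p\,H(t)+\hat p\hat k\,H(u)\right],\nonumber\\
H(t)=\frac{V_{cd}V_{us}}{t-m_N^2}+\frac{V_{cs}V_{ud}}{N_c}\int_0^1\frac{\phi_K(\xi)\,d\xi}{\xi t-m_N^2+i0}.
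\label{H}
\end{gather}
Here $\phi_K$ is the leading-twist distribution amplitude, normalized to unity. For $m_N^2\gg t$ we recover the known factor $1/N_c$ \cite{ABZ,IK}.

For $m_N\to0$ the integral converges, because $\phi_K$ vanishes linearly at $\xi=0$. The asymptotic form $\phi_K=6\xi(1-\xi)$ gives $\int d\xi\,\phi_K/\xi=3$, which {\it cancels the color suppression}. The $ee$ width then follows from Eqs.~(\ref{Gam}) and (\ref{I}) with the appropriate masses and decay constants, $\delta=0$, and the mixing factor $V_{cs}V_{ud}+V_{cd}V_{us}=0.90$. With $f_D=212$~MeV and $\tau_D=1.033$~ps \cite{FLAG,PDG}, we get $C_{ee}\sim1\times10^{-20}~{\rm MeV}^{-2}$, compared with $4.5\times10^{-21}~{\rm MeV}^{-2}$ in Ref.~\cite{Bor}.

For charm the power corrections can be of order one, so this number is only an order-of-magnitude estimate. Equation (\ref{H}) is better suited to $B^+\to\pi^-\ell^+\ell'^+$. There both terms carry $V_{ub}V_{ud}$, and the box doubles the tree amplitude in the same approximation.

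\section{Conclusion}

The amplitude of the decays $K^+\to\pi^-\ell^+\ell'^+$ mediated by light Majorana neutrinos has been calculated to one loop in ChPT, for arbitrary lepton masses. Its only counterterm is known from lattice QCD, so {\it no model of the meson wave functions is needed}. In the equal-mass limit the result reproduces both published formulas used in the lattice studies of the $\pi\pi ee$ vertex.

The box amounts to $(-0.01\pm0.13)+0.2\,i$ of the tree amplitude. The coefficients of the branching ratios are determined with an estimated error of about $26\%$, dominated by the higher chiral orders. With the cosmological limit on the neutrino masses, all three branching ratios are below about $3\times10^{-34}$.

For heavy mesons we have obtained only the lowest-order term of the heavy-quark expansion, which does not control the $D$ decay quantitatively. The estimates of Ref.~\cite{Bor} for heavy neutrinos and for $R$-parity violation have not been reconsidered here.

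\begin{footnotesize}
\begin{thebibliography}{99}
\bibitem{Bor} A.~Borisov, {\it Lepton-number violating meson decays in theories beyond the Standard Model}, arXiv:1112.3269.
\bibitem{ABZ} A.~Ali, A.V.~Borisov and N.B.~Zamorin, Eur. Phys. J. C {\bf 21} (2001) 123 [hep-ph/0104123].
\bibitem{ABS} A.~Ali, A.V.~Borisov and M.V.~Sidorova, Phys. Atom. Nucl. {\bf 69} (2006) 475.
\bibitem{AEP} J.~Abad, J.G.~Esteve and A.F.~Pacheco, Phys. Rev. D {\bf 30} (1984) 1488.
\bibitem{IK} M.A.~Ivanov and S.G.~Kovalenko, Phys. Rev. D {\bf 71} (2005) 053004 [hep-ph/0412198].
\bibitem{CDKK} G.~Cveti\v c, C.~Dib, S.K.~Kang and C.S.~Kim, Phys. Rev. D {\bf 82} (2010) 053010 [arXiv:1005.4282].
\bibitem{LS} L.S.~Littenberg and R.E.~Shrock, Phys. Rev. Lett. {\bf 68} (1992) 443; Phys. Lett. B {\bf 491} (2000) 285.
\bibitem{LMW} Y.~Liao, X.-D.~Ma and H.-L.~Wang, JHEP {\bf 03} (2020) 120 [arXiv:2001.07378].
\bibitem{Zhou} G.~Zhou, JHEP {\bf 06} (2022) 127 [arXiv:2112.00767].
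\bibitem{LMW0} Y.~Liao, X.-D.~Ma and H.-L.~Wang, JHEP {\bf 01} (2020) 127 [arXiv:1909.06272].
\bibitem{DGHN} A.~Donini, M.~Gonz\'alez, M.~Hirsch and N.A.~Neill, arXiv:2510.24835.
\bibitem{CDMW} V.~Cirigliano, W.~Dekens, E.~Mereghetti and A.~Walker-Loud, Phys. Rev. C {\bf 97} (2018) 065501; Erratum: {\bf 100} (2019) 019903 [arXiv:1710.01729].
\bibitem{CLF} Y.-C.~Chen, T.-X.~Liu and D.-L.~Fang, arXiv:2504.17373.
\bibitem{FJTX} X.~Feng, L.-C.~Jin, X.-Y.~Tuo and S.-C.~Xia, Phys. Rev. Lett. {\bf 122} (2019) 022001 [arXiv:1809.10511].
\bibitem{TFJ} X.-Y.~Tuo, X.~Feng and L.-C.~Jin, Phys. Rev. D {\bf 100} (2019) 094511 [arXiv:1909.13525].
\bibitem{DM} W.~Detmold and D.J.~Murphy, arXiv:2004.07404.
\bibitem{GL} J.~Gasser and H.~Leutwyler, Nucl. Phys. B {\bf 250} (1985) 465.
\bibitem{FLAG} Y.~Aoki {\it et al.} (FLAG), arXiv:2411.04268.
\bibitem{PDG} S.~Navas {\it et al.} (Particle Data Group), Phys. Rev. D {\bf 110} (2024) 030001.
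\bibitem{Planck} N.~Aghanim {\it et al.} (Planck), Astron. Astrophys. {\bf 641} (2020) A6.
\bibitem{NA62} NA62 Collaboration, Phys. Lett. B {\bf 830} (2022) 137172; Phys. Lett. B {\bf 797} (2019) 134794; Phys. Rev. Lett. {\bf 127} (2021) 131802.
\bibitem{LB} G.P.~Lepage and S.J.~Brodsky, Phys. Rev. D {\bf 22} (1980) 2157.
\bibitem{BBNS} M.~Beneke, G.~Buchalla, M.~Neubert and C.T.~Sachrajda, Nucl. Phys. B {\bf 591} (2000) 313.
\bibitem{BLSY} S.-S.~Bao, H.-L.~Li, Z.-G.~Si and Y.-B.~Yang, Commun. Theor. Phys. {\bf 59} (2013) 472.
\end{thebibliography}
\end{footnotesize}

\end{document}
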